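\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary proof of the tight bound on sign conditions]
{An elementary proof of the asymptotically tight bound on the number of
connected components of sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P10, 14P25}

\begin{abstract}
We give a short proof that the realizations of all sign conditions on $s$
polynomials of degree at most $d$ in $k$ variables, over a real closed field,
have altogether at most
\[
\binom{2s+k}{k}d^k
\]
semi-algebraically connected components. This implies the asymptotically tight
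bound
\[
\frac{(2d)^k}{k!}s^k+O(s^{k-1})
\]
of Basu, Pollack and Roy, and makes its lower order terms explicit. We attach
to every component, whatever its dimension, a local maximum of one function on
$\re^k$, and we bound the number of these maxima by counting monomials. The
proof uses no homology, no complex varieties and no intersection theory.
\end{abstract}

\maketitle

\section{Introduction}

A family of $s$ real polynomials of degree at most $d$ cuts $\re^k$ into
\emph{cells}, the maximal connected sets on which every member of the family
has constant sign. Many counting arguments in discrete geometry depend on an
estimate for the number of cells. For fixed $d$ and $k$, Basu, Pollack and Roy
\cite{BPR09} showed that the largest possible number is asymptotic to
$(2ds)^k/k!$.

The difficulty comes from the cells on which some of the polynomials vanish.
These may be singular, and they may merge or disappear when the polynomials are
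perturbed. The standard remedy replaces each polynomial by four nearby ones,
which spoils the leading coefficient. For this reason the proof in
\cite{BPR09} leaves the polynomials as they are and studies the homology of
their zero patterns in complex space.

In this paper we show that a perturbation does give the right coefficient,
provided that one counts local maxima instead of regions. It is then enough to
replace each polynomial $P$ by the two polynomials $P\pm\eps$. The resulting
proof consists of a compactness argument and a dimension count, and it gives a
closed formula valid for all $s$, $d$ and $k$.

\section{Preliminaries}

Throughout, $s,d,k$ are positive integers, $\R$ is a real closed field, and
$\re$ is the field of real numbers. Let $\cP=(P_1,\ldots,P_s)$ be a family of
polynomials of degree at most $d$ in $\R[X_1,\ldots,X_k]$. A \emph{sign
condition} $\sigma\in\{0,1,-1\}^s$ has the \emph{realization}
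\[
\{x\in\R^k\mid \operatorname{sign}P_i(x)=\sigma_i
\text{ for } 1\le i\le s\}.
\]
A \emph{cell} of $\cP$ is a semi-algebraically connected component of a
non-empty realization. We write $b_0(\cP)$ for the number of cells, and
$b_{0,\R}(s,d,k)$ for the maximum of $b_0(\cP)$ over all such families.

Let $G:\re^k\to[0,\infty)$ be continuous. We call a non-empty compact set
$K\subset\re^k$ a \emph{hill} of $G$ if
\[
\max_K G>\max_{\partial K}G,
\]
where $\partial K$ is the boundary of $K$ in $\re^k$. The maximum of $G$ on a
hill is positive and is attained at an interior point.

\section{Known Bounds}

\subsection{Strict sign conditions}
Warren \cite{Warren} bounded the number of cells on which no $P_i$ vanishes by
$(4esd/k)^k$, for $s\ge k$. Each bounded cell of this kind contains a critical
point of $\prod_i|P_i|^{u_i}$, for any positive exponents $u_i$. Catanese,
Ho\c{s}ten, Khetan and Sturmfels \cite{CHKS} used this observation, and counted
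the complex critical points by means of Chern classes. Breiding, Sturmfels and
Wang \cite{BSW} include the unbounded cells by inserting a factor that decays
at infinity. Their bound is $d^ks^k/k!+O(s^{k-1})$; see also \cite{RW}.
Functions of the same type are used in \cite{CHHS} to find the components of
the smooth part of a real variety.

\subsection{All sign conditions}
For $d=1$ the extremal families are hyperplanes in general position (see
\cite[Chapter 6]{Matousek}), and
\begin{equation}\label{eqn:linear}
b_{0,\R}(s,1,k)=\sum_{j=0}^k2^j\binom sj .
\end{equation}
For arbitrary $d$, Warren's theorem applied to the $2s$ polynomials
$P_i\pm\eps$ bounds the number of realizable sign conditions by $(8esd/k)^k$
(see \cite{Alon}), but this does not count their components. For the components,
the fourfold perturbation gives \cite{BPR05}
\[
b_{0,\R}(s,d,k)\le d(2d-1)^{k-1}\sum_{j=0}^k4^j\binom sj .
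\]
The factors $4^j$ persist in later bounds for sign conditions on a variety
\cite{BB,BP}.

The main theorem of \cite{BPR09} states that
\begin{equation}\label{eqn:bpr}
b_{0,\R}(s,d,k)\le\sum_{\ell=0}^k\binom{s}{k-\ell}
\left(\binom s\ell d^k+\sum_{i=1}^{\ell}\binom{s}{\ell-i}d^{O(k^2)}\right).
\end{equation}
Its proof bounds the Borel--Moore Betti numbers of the complex zero patterns,
using the generalized B\'ezout inequality, the vanishing of the higher homology
of affine varieties, Mayer--Vietoris inequalities and the
Oleinik--Petrovsky--Thom--Milnor bound. Smith theory and fundamental classes
then account for the bounded cells, and \cite{BPR05} for the unbounded ones. We
know of no other proof in the literature that attains the leading coefficient
of \eqref{eqn:bpr}.

\section{Brief Summary of our method}

Over $\re$, and for small $\eps>0$, we consider the function
\begin{equation}\label{eqn:G}
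G_\eps(x)=e^{-|x|^2}\prod_{i=1}^s\bigl|P_i(x)^2-\eps^2\bigr| .
\end{equation}
On the set $|P_i|\le\eps$, the $i$-th factor is largest exactly where $P_i=0$,
and it vanishes where $|P_i|=\eps$. Thus the polynomials that vanish on a cell
create a ridge along it, however singular the cell is. The other factors make
the ridge descend towards the ends of the cell. So every cell has a hill of its
own (Lemma~\ref{lem:cells}). To our knowledge this step is new.

It remains to count the hills of a product of $2s$ polynomials with a Gaussian
weight (Proposition~\ref{prop:hills}). With one extra variable for each factor,
the critical point equations have degree at most $d$ in the old variables and
at most one in the new ones. Comparing the dimensions of two spaces of
polynomials then gives the bound.

This second step is an elementary variant of the counts in \cite{CHKS,BSW},
from which we take the idea of varying the exponents. Safey El Din and
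Tr\'ebuchet \cite{ST} exploited the same bidegree structure in Lagrange systems
to bound the number of components of a smooth real variety. Proving a
B\'ezout-type inequality by counting the coefficients of an algebraic relation
is a classical device, going back to Perron's theorem on algebraic dependence
and used for instance by Wooley \cite{Wooley}. We do not rely on any result of
these papers.

\section{Main Results}

\begin{theorem}\label{the:main}
For every real closed field $\R$ and all $s,d,k\ge1$,
\[
b_{0,\R}(s,d,k)\le\binom{2s+k}{k}d^k .
\]
In particular, for fixed $d$ and $k$,
\[
b_{0,\R}(s,d,k)\le\frac{(2d)^k}{k!}s^k+O(s^{k-1}).
\]
\end{theorem}

The theorem also gives the lower order terms of \eqref{eqn:bpr}. Taking the
coefficient of $t^k$ in $(1+t)^s(1+t)^s(1+t)^k$, we get
\[
\binom{2s+k}{k}d^k=\sum_{\ell=0}^k\binom{s}{k-\ell}
\left(\binom s\ell d^k+\sum_{i=1}^{\ell}\binom{s}{\ell-i}\binom ki d^k\right).
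\]
This is \eqref{eqn:bpr} with $d^{O(k^2)}$ replaced by $\binom ki d^k$, which is
at most $d^{2k}$ when $d\ge2$. (If $d=1$ and one reads $d^{O(k^2)}$ literally
as $1$, the right side of \eqref{eqn:bpr} is $\sum_{j\le k}\binom{2s}{j}$,
which is at least the classical count \eqref{eqn:linear}.)

\begin{remark}
We recall from \cite{BPR09} the example showing that the leading coefficient is
optimal. Take $sd$ hyperplanes in general position, divide them into $s$ groups
of $d$, and let $P_i$ be the product of the equations in the $i$-th group. By
\eqref{eqn:linear} the hyperplane arrangement has $(2ds)^k/k!+O(s^{k-1})$
faces. Only $O(s^{k-1})$ faces lie on two hyperplanes of one group, and each of
these is in the closure of at most $3^k$ faces, which we discard. At a point in
the closure of a remaining face, each $P_i$ has at most one vanishing factor.
Such a face is therefore open and closed in the realization of its sign
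condition, and so it is a cell.
\end{remark}

\begin{remark}
It would not suffice to count the components of $\{G_\eps>0\}$. The family
$(X_2^3,\,X_1^2+X_2^2)$ has five cells in $\re^2$: the origin, two half-lines
and two half-planes. For small $\eps$ the disc of radius $\eps^{1/2}$ lies
inside the strip $|x_2|<\eps^{1/3}$, so $\{G_\eps>0\}$ has only four
components. The two half-lines give two different hills in the same component.
\end{remark}

Section~\ref{sec:background} recalls the standard facts that allow us to work
over $\re$, and Section~\ref{sec:proofs} contains the proof of
Theorem~\ref{the:main}.

\section{Mathematical Background}\label{sec:background}

\subsection{Connected components}
A semi-algebraic set has finitely many semi-algebraically connected components,
and over $\re$ these are its connected components in the usual sense
\cite[Section 2.4]{BCR}. Their number does not change when the set is extended
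to a larger real closed field \cite[Section 5.3]{BCR}.

\subsection{Reduction to the real numbers}\label{sec:transfer}
Hardt's triviality theorem (\cite{Hardt}, \cite[Section 9.3]{BCR}) says the
following. Given a continuous semi-algebraic map and finitely many
semi-algebraic subsets of its domain, the target has a finite semi-algebraic
partition such that, over each piece, the map is semi-algebraically
homeomorphic to the projection of a product, compatibly with the given subsets.

It follows in the usual way that $b_{0,\R}(s,d,k)$ does not depend on $\R$.
Apply the theorem, over the field of real algebraic numbers, to the projection
$(\cP,x)\mapsto\cP$ onto the space of coefficients and to the subsets defined
by the sign conditions. The trivializations extend to every real closed field
$\R$. Hence each family over $\R$ has as many cells as some family with real
algebraic coefficients, and for the latter the number of cells is the same over
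all real closed fields.

In \cite{BPR09} the realizations are intersected with a sufficiently large
closed ball. This does not change the number of cells: by Hardt's theorem for
$x\mapsto|x|^2$, each realization has a semi-algebraic deformation retraction
onto its intersection with such a ball.

\section{Proofs of the Main Results}\label{sec:proofs}

We begin with the bound on the number of hills.

\begin{proposition}\label{prop:hills}
Let $Q_1,\ldots,Q_r\in\re[X_1,\ldots,X_k]$ have degree at most $d$. If the
function $e^{-|x|^2}\prod_{i=1}^r|Q_i(x)|$ has pairwise disjoint hills
$K_1,\ldots,K_N$, then
\[
N\le\binom{r+k}{k}d^k .
\]
\end{proposition}

\begin{proof}
For $y=(a,u)\in\re^k\times(0,\infty)^r$ put
\[
L_y(x)=e^{-|x|^2-a\cdot x}\prod_{i=1}^r|Q_i(x)|^{u_i}.
\]
This is continuous in $(x,y)$. So the point $(0,(1,\ldots,1))$ has an open
neighborhood $U\subset\re^{k+r}$ such that $K_1,\ldots,K_N$ are hills of $L_y$
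for all $y\in U$. For such $y$, each $K_\nu$ contains a local maximum $x$ of
$L_y$ with $L_y(x)>0$, and at this point
\[
0=\nabla\log L_y(x)=\sum_{i=1}^r\lambda_i\nabla Q_i(x)-2x-a,
\qquad\text{where }\lambda_i=\frac{u_i}{Q_i(x)} .
\]
Define a polynomial map $\Phi:\re^k\times\re^r\to\re^{k+r}$ by
\[
\Phi(x,\lambda)=\Bigl(\sum_{i=1}^r\lambda_i\nabla Q_i(x)-2x,\;
\lambda_1Q_1(x),\ldots,\lambda_rQ_r(x)\Bigr).
\]
Its coordinates have degree at most $d$ in $x$ and at most $1$ in $\lambda$. We
have shown that
\begin{equation}\label{eqn:cover}
U\subset\Phi(K_\nu\times\re^r)\qquad\text{for }\nu=1,\ldots,N .
\end{equation}

The $K_\nu$ are disjoint and compact, so the Weierstrass approximation theorem
gives a polynomial $g(x)$ with $|g-\nu|<1/2$ on $K_\nu$ for each $\nu$. For
$m\ge1$, let $E_m$ be the space of real polynomials $H(T,Y_1,\ldots,Y_{k+r})$
of degree less than $N$ in $T$ and of total degree at most $m$ in $Y$. We claim
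that the linear map
\[
H\longmapsto H\bigl(g(x),\Phi(x,\lambda)\bigr)
\]
is injective on $E_m$. Suppose that $H$ is sent to zero, and let $y\in U$. By
\eqref{eqn:cover}, the polynomial $H(T,y)$ has a root in each of the $N$
disjoint sets $g(K_\nu)$. Its degree is less than $N$, so it is zero. Thus $H$
vanishes on the open set $\re\times U$, and $H=0$.

The polynomials in the image of $E_m$ have degree at most $dm+N\deg g$ in $x$
and at most $m$ in $\lambda$. Comparing dimensions,
\[
N\binom{m+k+r}{k+r}\le\binom{dm+N\deg g+k}{k}\binom{m+r}{r}.
\]
Dividing by $m^{k+r}$ and letting $m\to\infty$, we obtain
$N/(k+r)!\le d^k/(k!\,r!)$.
\end{proof}

Next we construct one hill for each cell.

\begin{lemma}\label{lem:cells}
Let $\cP=(P_1,\ldots,P_s)$ be a family in $\re[X_1,\ldots,X_k]$. For all
sufficiently small $\eps>0$, the function $G_\eps$ defined in \eqref{eqn:G} has
$b_0(\cP)$ pairwise disjoint hills.
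\end{lemma}

\begin{proof}
For each cell $C$ choose a point $p\in C$, and put
\begin{align*}
J&=\{j\mid P_j(p)=0\},\\
V&=\{x\in\re^k\mid P_j(x)=0\text{ for all }j\in J\},\\
F_\eps(x)&=e^{-|x|^2}\prod_{i\notin J}\bigl|P_i(x)^2-\eps^2\bigr|
\qquad(\eps\ge0).
\end{align*}
The signs of all the $P_i$ are locally constant on $W=V\cap\{F_0>0\}$. Hence
$C$ is one of the finitely many connected components of $W$, and is open and
closed in $W$. In particular $C$ is open in $V$. Since $F_0(p)>0$ and $F_0$
tends to zero at infinity, $V\cap\{F_0\ge F_0(p)\}$ is a compact subset of $W$.
Therefore
\[
A_C=\{x\in C\mid F_0(x)\ge F_0(p)\}
\]
is compact. It contains $p$, and it is disjoint from the closed set
$V\setminus C$ and from the sets $A_{C'}$ of the other cells. So we can choose
pairwise disjoint compact neighborhoods $B_C$ of the sets $A_C$ in $\re^k$,
with $B_C\cap V\subset C$. A point of $V\cap\partial B_C$ lies in $C$ but not
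in $A_C$, so
\begin{equation}\label{eqn:rim}
F_0(x)<F_0(p)\qquad\text{for all }x\in V\cap\partial B_C .
\end{equation}

As there are finitely many cells, it now suffices to fix $C$ and show that the
compact set
\[
K_\eps=\{x\in B_C\mid |P_j(x)|\le\eps\text{ for all }j\in J\}
\]
is a hill of $G_\eps$ for all small $\eps>0$. This set contains $p$, and
\begin{equation}\label{eqn:ridge}
G_\eps\le\eps^{2|J|}F_\eps\quad\text{on }K_\eps,
\qquad\text{with equality at }p .
\end{equation}
In particular $G_\eps(p)>0$ for small $\eps>0$.

Suppose that $K_\eps$ is not a hill for a sequence of values $\eps\to0$. Then
there are points $x_\eps\in\partial K_\eps$ with
$G_\eps(x_\eps)\ge G_\eps(p)>0$. Positivity gives the strict inequalities
$|P_j(x_\eps)|<\eps$ for $j\in J$, so $x_\eps$ must lie on $\partial B_C$.
Moreover $F_\eps(x_\eps)\ge F_\eps(p)$ by \eqref{eqn:ridge}. Since
$\partial B_C$ is compact, a subsequence of the $x_\eps$ converges. Its limit
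$x$ lies in $V\cap\partial B_C$ and satisfies $F_0(x)\ge F_0(p)$, which
contradicts \eqref{eqn:rim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
By Section~\ref{sec:transfer} we may assume that $\R=\re$. By
Lemma~\ref{lem:cells}, $G_\eps$ has $b_0(\cP)$ pairwise disjoint hills for some
$\eps>0$. Proposition~\ref{prop:hills}, applied to the $r=2s$ polynomials
$P_i-\eps$ and $P_i+\eps$, gives $b_0(\cP)\le\binom{2s+k}{k}d^k$.
\end{proof}

\end{document}
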